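# A sharp product theorem for cross-intersecting families of given diversity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n>2k\ge 6$ and $0\le d\le\binom{n-3}{k-2}$. Suppose that $\mathcal F,\mathcal G\subset\binom{[n]}k$ are cross-intersecting and that the smaller family has diversity at least $d$. We prove that $|\mathcal F||\mathcal G|\le M(d)^2$, where $M(d)$ is the largest size of an intersecting family of diversity at least $d$. The bound is sharp for all these parameters. The case $d=1$ gives the product version of the Hilton–Milner theorem, due to Frankl and Wang and, in the full range, to Huang. Larger $d$ gives product versions of the Han–Kohayakawa theorem and of the diversity theorem of Frankl and Kupavskii–Zakharov.

## 1. Introduction

Families $\mathcal F,\mathcal G$ are *cross-intersecting* if every member of $\mathcal F$ meets every member of $\mathcal G$. Put
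$$\mathcal F(x)=\{F\setminus\{x\}:x\in F\in\mathcal F\},\qquad \mathcal F(\bar x)=\{F\in\mathcal F:x\notin F\}.$$
The *diversity* of $\mathcal F$ is $\gamma(\mathcal F)=\min_x|\mathcal F(\bar x)|$. Thus $\mathcal F$ is non-trivial exactly when $\gamma(\mathcal F)\ge1$.

Throughout, $n>2k\ge6$. Let $M(d)$ be the maximum size of an intersecting family in $\binom{[n]}k$ of diversity at least $d$. For $3\le u\le k$ put
$$d_u=\binom{n-u-1}{n-k-1},\qquad \Delta_u=\binom{n-1}{k-1}-\binom{n-u-1}{k-1},\qquad h_u=\Delta_u+d_u .$$

### Known results

Hilton and Milner [10] proved that $M(1)=h_k$. For $k\ge4$, Han and Kohayakawa [8] proved that $M(2)=h_k-\binom{n-k-2}{k-2}+1$. Strengthening Frankl's degree theorem [2], Kupavskii and Zakharov [14] proved that, for real $u\in[3,k]$, an intersecting family of diversity at least $d_u$ has at most $h_u$ members.

For cross-intersecting $\mathcal F,\mathcal G\subset\binom{[n]}k$, Pyber [15] proved that $|\mathcal F||\mathcal G|\le\binom{n-1}{k-1}^2=M(0)^2$. Frankl and Wang [5] proved that if both families are non-trivial, $n\ge4k$ and $k\ge8$, then
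$$|\mathcal F||\mathcal G|\le h_k^2=M(1)^2. \tag{1}$$
Frankl [3] proved (1) for $k=3$, and Frankl and Wang [6] extended it to $n>2k$, $k\ge8$. Huang [11] proved it for all $n\ge2k\ge6$ and found the extremal pairs. Wu and Zhang treated non-trivial families of different uniformities [16] and non-trivial cross $t$-intersecting families [17].

For larger diversity, Frankl and Kupavskii [4] proved a theorem whose symmetric case says that $\min\{|\mathcal F|,|\mathcal G|\}>h_u$ forces $\gamma(\mathcal F),\gamma(\mathcal G)<d_u$. It requires each of the two families to be large. Huang and Kupavskii [12] obtained further structural results on large pairs. To my knowledge, for $k\ge4$ the maximum product was previously known only for $d\le1$.

### New results

**Theorem 1.** *Let $n>2k\ge6$ and let $0\le d\le\binom{n-3}{k-2}$ be an integer. If $\mathcal F,\mathcal G\subset\binom{[n]}k$ are cross-intersecting, $|\mathcal F|\le|\mathcal G|$ and $\gamma(\mathcal F)\ge d$, then*
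$$|\mathcal F||\mathcal G|\le M(d)^2 .$$

The bound is attained by taking $\mathcal F=\mathcal G$ to be an extremal intersecting family. For $d=d_u$ we have an explicit form.

**Theorem 2.** *Let $n>2k$ and let $3\le u\le k$ be an integer. If $\mathcal F,\mathcal G\subset\binom{[n]}k$ are cross-intersecting, $|\mathcal F|\le|\mathcal G|$ and $\gamma(\mathcal F)\ge\binom{n-u-1}{k-u}$, then*
$$|\mathcal F||\mathcal G|\le h_u^2=\left(\binom{n-1}{k-1}-\binom{n-u-1}{k-1}+\binom{n-u-1}{k-u}\right)^2 .$$
*For $u\ge4$, equality holds if and only if there are a point $x$ and $u$-sets $S,S'\subset[n]\setminus\{x\}$ with $S\cap S'\ne\emptyset$ such that*
$$\begin{aligned}\mathcal F&=\{F: x\in F,\ F\cap S'\neq\emptyset\}\cup\{F:x\notin F,\ S\subset F\},\\ \mathcal G&=\{G: x\in G,\ G\cap S\neq\emptyset\}\cup\{G:x\notin G,\ S'\subset G\}.\end{aligned}$$

The case $u=k$ gives (1), which we do not use in the proof. For fixed $k$ and $n\to\infty$, the ratio $h_u^2/h_k^2$ tends to $(u/k)^2$.

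Combining Theorem 1 with the results of [8] and [14] quoted above gives the following.

**Corollary 3.** *Let $n>2k\ge6$ and let $\mathcal F,\mathcal G\subset\binom{[n]}k$ be cross-intersecting with $|\mathcal F|\le|\mathcal G|$.*

1. *If $k\ge4$ and $\gamma(\mathcal F)\ge2$, then $|\mathcal F||\mathcal G|\le\big(h_k-\binom{n-k-2}{k-2}+1\big)^2$. This is sharp.*
2. *If $|\mathcal F||\mathcal G|>h_u^2$ for a real $u\in[3,k]$, then $\gamma(\mathcal F)<d_u$.*

The range of $d$ in Theorem 1 cannot be extended in general. For $n>36k$, no intersecting family has diversity above $\binom{n-3}{k-2}$ [7], but cross-intersecting pairs can. To see this, let $\mathcal F$ consist of the $k$-sets containing $\{1,2\}$ or $\{3,4\}$, and let $\mathcal G$ consist of those containing $\{1,4\}$ or $\{2,3\}$. Add $\{1,3\}\cup[5,k+2]$ and $\{2,4\}\cup[5,k+2]$ to both. The families are cross-intersecting, and both diversities exceed $\binom{n-3}{k-2}$.

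### Method

The main new tool is Theorem 8. It finds a dominant point in a pair of families of possibly different uniformities under a weighted *sum* hypothesis. For balanced pairs we apply it to $(\mathcal F,\mathcal G)$. For unbalanced pairs we apply it to $(\mathcal F(x),\mathcal G(\bar x))$ to find a second dominant point.

Several ingredients are standard. Lemma 4 is Sperner's bipartite graph argument, as used in [5, 14]. The compressions are Daykin's [1]. Stopping a compression process just before a degree or non-triviality condition fails is an idea used in [2, 5, 11, 14]. Step 1 of Section 5 follows [5].

## 2. Tools

In the lexicographic order, $T$ precedes $T'$ if $\min(T\triangle T')\in T$. We use Hilton's form of the Kruskal–Katona theorem.

**Hilton's Lemma** ([9]; see also [5, 11]). *Let a $p$-uniform and a $q$-uniform family on $m\ge p+q$ ordered points be cross-intersecting. Then so are the lexicographic initial segments of the same sizes.*

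Let $I$ be an initial interval of the ground set and let $T\subset I$. Write $\ell_p(T)$ for the number of $p$-sets whose intersection with $I$ strictly precedes $T$. Write $b_p(T)=\binom{m-|I|}{p-|T|}$ for the number whose intersection with $I$ equals $T$.

**Lemma 4.** *Let $\mathcal P,\mathcal Q$ be cross-intersecting families of uniformities $p,q$ on $m\ge p+q$ points. Put $T'=I\setminus T$ and suppose that $b_p(T),b_q(T')>0$. If*
$$|\mathcal P|=\ell_p(T)+\xi\, b_p(T),\qquad |\mathcal Q|=\ell_q(T')+\eta\, b_q(T'),\qquad \xi,\eta>0,$$
*then $\xi+\eta\le1$.*

*Proof.* We may assume that both families are initial segments. Consider the bipartite disjointness graph between the $p$-sets with trace $T$ and the $q$-sets with trace $T'$. It is biregular, and it has edges because $m\ge p+q$. Hence the proportions of the two sides occupied by an independent set sum to at most $1$. This gives $\min(\xi,1)+\min(\eta,1)\le1$. Both terms are positive, so $\xi+\eta\le1$. ∎

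**Lemma 5.** *Let $\mathcal P,\mathcal Q$ be cross-intersecting families of uniformities $k-1,k$ on $m\ge2k-1$ points. If $|\mathcal P|>\binom{m-2}{k-3}+\binom{m-3}{k-3}$, then $|\mathcal P|+|\mathcal Q|\le\binom m{k-1}$.*

*Proof.* Take initial segments on $[m]$. Then $|\mathcal P(1)|$ also exceeds the stated threshold. Lemma 4 on $[2,m]$, with $I=\{2,3\}$ and $T=\emptyset$, gives $|\mathcal P(1)|+|\mathcal Q(\bar1)|\le\binom{m-1}{k-2}$. With $I=\emptyset$ it gives $|\mathcal P(\bar1)|+|\mathcal Q(1)|\le\binom{m-1}{k-1}$. Each inequality is trivial if one of its families is empty. Add the two. ∎

For distinct points $x,y$ and a family $\mathcal P$, let $\mathcal P_{11},\mathcal P_{10},\mathcal P_{01},\mathcal P_{00}$ consist of the sets $P\setminus\{x,y\}$, where $P\in\mathcal P$ has trace $\{x,y\},\{x\},\{y\},\emptyset$ respectively on $\{x,y\}$.

In Lemma 6 and Theorem 8, $\mathcal P\subset\binom{[m]}p$ and $\mathcal Q\subset\binom{[m]}q$ are cross-intersecting, and
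$$p,q\ge2,\qquad m\ge2\max(p,q),\qquad m>p+q .$$
For $j\in\{p,q\}$ put
$$A_j=\tbinom{m-4}{j-2},\qquad B_j=\tbinom{m-4}{j-3},\qquad C_j=\tbinom{m-4}{j-4},\qquad D_j=2A_j+B_j,$$
$$H_j=3A_j+4B_j+C_j=3\tbinom{m-3}{j-2}+\tbinom{m-3}{j-3}.$$
Note that $A_j>0$ and $A_j\ge B_j$.

**Lemma 6.** *Define $\xi,\eta,\kappa$ in one of the following ways.*

- **(a)** $|\mathcal P(\bar x)|=B_p+\xi A_p$, $\ |\mathcal Q(x)|=A_q+3B_q+C_q+\eta A_q$, $\ \kappa=2$.
- **(b)** $|\mathcal P_{10}|=B_p+\xi A_p$, $\ |\mathcal Q_{01}|=B_q+\eta A_q$, $\ \kappa=2$.
- **(c)** $|\mathcal P_{00}|=\xi A_p$, $\ |\mathcal Q_{11}|=2B_q+C_q+\eta A_q$, $\ \kappa=1$.

*In (a) and (b), assume that $\xi>0$. In all three cases, if $\eta>0$ or $\xi\le\kappa$, then $\xi+\eta\le\kappa$. Moreover:*

- **(d)** *If $|\mathcal P_{10}\cup\mathcal P_{01}|>D_p$, then $|\mathcal Q_{00}|<A_q$.*

*Proof.* Take $x=1$ and $y=2$. The assertion is trivial if $\eta\le0$. It is also trivial in (c) if $\xi=0$, since there $\eta\le1$ always holds. So let $\xi,\eta>0$.

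In (a) and (b) we may assume that $\eta>1$ or $\xi>1$. For (a), apply Lemma 4 on $[2,m]$ with $I=\{2,3,4\}$. Take $T=\{2,3\}$ if $\eta>1$, and $T=\{2,4\}$ if $\xi>1$. The block sizes are $A_p$ and $A_q$, and
$$\begin{aligned}\ell_p(\{2,3\})&=B_p,&\ell_{q-1}(\{4\})&=2A_q+3B_q+C_q,\\ \ell_p(\{2,4\})&=A_p+B_p,&\ell_{q-1}(\{3\})&=A_q+3B_q+C_q.\end{aligned}$$
In both cases we get $\xi+\eta-1\le1$.

For the other parts, apply Lemma 4 on $[3,m]$ with $I=\{3,4\}$. In (b), take $T=\{3\}$ if $\eta>1$ and $T=\{4\}$ if $\xi>1$. In (c), take $T=\{3,4\}$. In (d), take $T=\emptyset$ for the pair $(\mathcal P_{10}\cup\mathcal P_{01},\mathcal Q_{00})$. Here $m-2\ge(p-1)+q$ and $\ell_{p-1}(\emptyset)=D_p$. ∎

We also use Lemma 6 with $\mathcal P,\mathcal Q$ interchanged, or with $x,y$ interchanged.

Let $U,V$ be disjoint nonempty sets with $|U|=|V|$ and $\min U<\min V$. The *compression* $S_{U,V}$ acts on a family by replacing each member $P$ with $V\subset P$ and $P\cap U=\emptyset$ by $(P\setminus V)\cup U$, unless that set is already a member.

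The *compression process* for a pair of families repeats the following step as long as possible. Among the compressions that change at least one of the families, choose one with $|U|$ minimal, and apply it to both.

**Lemma 7** (Daykin). *The process preserves sizes and cross-intersection, and it ends with two lexicographic initial segments.*

*Proof.* Sizes are clearly preserved. Moved sets become lexicographically earlier, so the process ends. A family fixed by all compressions is an initial segment.

Suppose that a step creates a disjoint pair. Two new sets both contain $U$. So the pair consists, say, of a new set $(P\setminus V)\cup U$ and an unmoved set $Q$ of the other family. Then $Q\cap U=\emptyset$, and $V':=P\cap Q$ is a nonempty subset of $V$.

If $V'=V$, then $(Q\setminus V)\cup U$ was already in the family of $Q$, and it misses $P$. Otherwise choose $U'\subset U$ with $\min U\in U'$ and $|U'|=|V'|$. By minimality of $|U|$, the set $(P\setminus V')\cup U'$ was in the family of $P$, and it misses $Q$. Both cases are contradictions. ∎

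## 3. Finding a dominant point

Call $x$ a *centre* of $(\mathcal P,\mathcal Q)$ if $|\mathcal P(\bar x)|\le B_p$ or $|\mathcal Q(\bar x)|\le B_q$.

**Theorem 8.** *Suppose that $|\mathcal P|=H_p+\alpha A_p$ and $|\mathcal Q|=H_q+\beta A_q$, where $\alpha,\beta>-1$ and $\alpha+\beta>0$. Then the pair has a centre $x$, and $|\mathcal P(\bar x)|\le D_p$, $|\mathcal Q(\bar x)|\le D_q$.*

*Proof.* We first show that every cross-intersecting pair of these sizes has the following property, together with its version with $\mathcal P,\mathcal Q$ interchanged.

$(*)$ If $|\mathcal P(\bar x)|\le A_p+B_p$, then $|\mathcal Q(\bar x)|\le D_q$ and $x$ is a centre.

Indeed, $\alpha>-1$ gives $|\mathcal P(x)|>A_p+3B_p+C_p$. Hence $|\mathcal Q(\bar x)|\le D_q$ by Lemma 6(a). If $x$ is not a centre, then Lemma 6(a) applies to both $(\mathcal P(\bar x),\mathcal Q(x))$ and $(\mathcal Q(\bar x),\mathcal P(x))$. Adding the two inequalities gives $4+\alpha+\beta\le4$, a contradiction.

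By $(*)$, it suffices to find a centre. Run the compression process. Of two cross-intersecting initial segments, at least one has no member avoiding $1$. So the final pair has a centre. It remains to show that if $(\mathcal P',\mathcal Q')$ arises from $(\mathcal P,\mathcal Q)$ by one step $S_{U,V}$ and has a centre $x$, then $(\mathcal P,\mathcal Q)$ has a centre. By symmetry, let $|\mathcal P'(\bar x)|\le B_p$.

If $x\notin U$, then $|\mathcal P(\bar x)|\le|\mathcal P'(\bar x)|$ and we are done. If $|U|\ge2$, every moved set contains two fixed points and avoids two others. So at most $A_p$ members of $\mathcal P$ move, and $(*)$ applies.

Now let $U=\{x\}$ and $V=\{y\}$, and suppose that $(\mathcal P,\mathcal Q)$ has no centre. We have $|\mathcal P_{00}|\le B_p\le A_p$ and
$$|\mathcal P_{11}|+|\mathcal P_{10}\cup\mathcal P_{01}|=|\mathcal P'(x)|>(2B_p+C_p)+D_p .$$
Lemma 6(c) or (d) therefore gives $|\mathcal Q_{00}|\le A_q$.

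If $|\mathcal P_{10}|\le A_p$, then $|\mathcal P(\bar y)|\le A_p+B_p$. If $|\mathcal P_{10}|>D_p$, then $|\mathcal Q_{01}|\le B_q$ by Lemma 6(b), so $|\mathcal Q(\bar x)|\le A_q+B_q$. Either way $(*)$ gives a centre. Thus $B_p<|\mathcal P_{10}|\le D_p$, and likewise $B_p<|\mathcal P_{01}|\le D_p$.

Lemma 6(b) now applies to $(\mathcal P_{10},\mathcal Q_{01})$ and $(\mathcal P_{01},\mathcal Q_{10})$. Lemma 6(c) applies to $(\mathcal P_{00},\mathcal Q_{11})$ and $(\mathcal Q_{00},\mathcal P_{11})$. The four inequalities sum to $6+\alpha+\beta\le6$, a contradiction. ∎

## 4. The general bound, and balanced pairs

From now on put
$$A=\tbinom{n-4}{k-2},\quad B=\tbinom{n-4}{k-3},\quad C=\tbinom{n-4}{k-4},\quad E=\tbinom{n-4}{k-1},\quad D=2A+B,$$
$$K=\tbinom{n-2}{k-2}=A+2B+C,\qquad H=3A+4B+C=K+B+D=h_3,$$
$$N=\tbinom{n-1}{k-1}=H+E-B .$$
Also put
$$v=\tbinom{n-5}{k-3},\qquad w=\tbinom{n-5}{k-2},\qquad r=\frac BA=\frac{k-2}{n-k-1},\qquad \rho=\frac vw=\frac{k-2}{n-k-2}.$$
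Pascal's rule, log-concavity of binomial coefficients and $n>2k$ give
$$0<r<\rho<1,\qquad C\le rB,\qquad B\le E\le A/r,\qquad B/2\le v\le B,$$
$$v+w=A,\qquad w=\frac A{1+\rho},\qquad w-v=\frac{1-\rho}{1+\rho}A .$$
We use these relations without further comment.

Call $(d,h)$ *admissible* if $h\ge H$ and the following holds: whenever $\mathcal P,\mathcal Q$ are cross-intersecting families of uniformities $k,k-1$ on $n-1$ points and $d\le|\mathcal P|\le D$, we have $|\mathcal P|+|\mathcal Q|\le h$.

The pair $(B+1,H)$ is admissible. This is Lemma 6(a), after adding a new point $x$ to every member of $\mathcal Q$.

**Theorem 9.** *Let $(d,h)$ be admissible. Let $\mathcal F,\mathcal G\subset\binom{[n]}k$ be cross-intersecting with $|\mathcal F|\le|\mathcal G|$ and $\gamma(\mathcal F)\ge d$.*

1. *If $|\mathcal F|>H-A$, then $|\mathcal F|+|\mathcal G|\le2h$.*
2. *If $|\mathcal F|\le H-A$, then $|\mathcal F||\mathcal G|<h^2$.*

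*In particular, $|\mathcal F||\mathcal G|\le h^2$.*

When a point $x$ is specified, we write
$$X=|\mathcal F(x)|,\qquad Z=|\mathcal F(\bar x)|,\qquad W=|\mathcal G(x)|,\qquad Y=|\mathcal G(\bar x)| .$$

*Proof of part 1.* Suppose that $|\mathcal F|+|\mathcal G|>2h$. Since $h\ge H$, Theorem 8 gives a point with $Z,Y\le D$. As $Z\ge d$, admissibility gives $Z+W\le h$. Since $|\mathcal G|>h$, it follows that $Y>Z\ge d$. Hence also $X+Y\le h$, a contradiction. ∎

## 5. Unbalanced pairs

We now prove part 2. Call a cross-intersecting pair $(\mathcal F,\mathcal G)$ *bad* if, for some admissible $(d,h)$,
$$\gamma(\mathcal F)\ge d,\qquad f:=|\mathcal F|\le H-A,\qquad f\,|\mathcal G|\ge h^2 .$$
We must show that there are no bad pairs.

For a bad pair put $\varepsilon=f+|\mathcal G|-2h$. Since $f|\mathcal G|=h^2-(h-f)^2+f\varepsilon$,
$$f\varepsilon\ge(H-f)^2\ge A^2. \tag{2}$$
In particular $\varepsilon>0$. Also $|\mathcal G|>h$, and
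$$f\le(2+4\rho+\rho^2)A<4(1+\rho)A. \tag{3}$$

At every point with $Z\le D$ we have
$$\varepsilon\le X+Y-h\le X+Y-H\qquad\text{and}\qquad Y>D. \tag{4}$$
Indeed, $Z+W\le h$ by admissibility. This gives the first assertion, and also $Y>Z\ge d$. If $Y\le D$, then $X+Y\le h$, contrary to $\varepsilon>0$.

### Step 1. Every bad pair has $f>4B+\frac32C$.

Only the sizes matter here, so replace both families by initial segments. The sequence $j\mapsto\binom{n-j}{k-j}$ is log-concave, so $C\binom nk\le K^2$ and $(B+C)N\le K^2$. Also $H>2K$. We exclude four ranges.

If $f\le C$, then $f|\mathcal G|\le K^2<H^2$.

If $C<f\le B+C$, every member of $\mathcal G$ meets $[4]$. Thus $f|\mathcal G|\le4(B+C)N\le4K^2<H^2$.

If $B+C<f\le2B+C$, every member of $\mathcal G$ meets $[3]$. Using $BE\le A^2$ and $CE\le AB$, we get
$$f|\mathcal G|\le(2B+C)(3E+6A+4B+C)\le6A^2+15AB+6AC+(4B+C)^2<H^2 .$$

Finally let $2B+C<f\le4B+\frac32C$. Since $f\le N$, every member of $\mathcal F$ contains $1$. Lemma 5 gives $f+|\mathcal G(\bar1)|\le N$, so $\varepsilon\le2(N-H)=2(E-B)$. Since $1-3r+5r^2>0$,
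$$f\varepsilon\le(1-r^2)(8+3r)A^2<(9-3r^2)A^2\le(3A-C/2)^2\le(H-f)^2 .$$
This contradicts (2).

### Step 2. Points of large degree

**Claim.** *Suppose that a bad pair has a point with $Z\le D$ and $X=3B+C-\theta v$, where $\theta<1$. Then $\varepsilon\le\theta(w-v)$. In particular, $\theta>0$.*

Let the point be $1$. Consider $\mathcal P=\mathcal F(1)$ and $\mathcal Q=\mathcal G(\bar1)$, with $m=n-1$, $p=k-1$ and $q=k$. For these parameters
$$A_p=v,\quad B_p=B-v,\quad H_p=3B+C,\qquad A_q=w,\quad B_q=v,\quad H_q=3A+B .$$
Thus $\alpha=-\theta>-1$ in the notation of Theorem 8. Write $Y=3A+B+\beta w$.

*First, $\beta>-1$.* Otherwise (4) gives $Y=D+\xi w$ with $0<\xi\le\rho$. Apply Lemma 4 to $(\mathcal G(\bar1),\mathcal F(1))$ with $I=\{2,3,4,5\}$ and $T=\{2,5\}$. Here
$$\ell_k(T)=D,\quad b_k(T)=w,\qquad \ell_{k-1}(T')=K+B-v,\quad b_{k-1}(T')=v .$$
We obtain $X\le K+B-\xi v$, which is trivial if $X\le K+B-v$. So $\varepsilon\le\xi(w-v)\le\rho(w-v)$ by (4). Then (3) gives $f\varepsilon<4\rho(1-\rho)A^2\le A^2$, contradicting (2). Hence $\beta>-1$, that is, $Y>D+v$.

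If $\alpha+\beta\le0$, then (4) gives $\varepsilon\le\alpha v+\beta w\le\theta(w-v)$, as claimed. So assume that $\alpha+\beta>0$. We derive a contradiction.

By Theorem 8, $(\mathcal P,\mathcal Q)$ has a centre, which we name $2$. Write $f_{ij}=|\mathcal F_{ij}|$ and $g_{ij}=|\mathcal G_{ij}|$ with respect to the points $1,2$. Then $f_{10}\le B-v$ or $g_{00}\le v$. In both cases,
$$f_{11}+g_{00}\le K\qquad\text{and}\qquad f_{10}\le B. \tag{5}$$
In the first case, $f_{11}=X-f_{10}>2B+C$, and Lemma 6(c) for $(\mathcal G,\mathcal F)$ applies. In the second case, Lemma 6(c) applies because $g_{00}\le A$. Moreover $g_{01}=Y-g_{00}>D$, so $f_{10}\le B$ by Lemma 6(b).

Put $\delta=g_{01}-D$. By (4) and (5), $\varepsilon\le f_{10}-B+\delta$, so $\delta>0$. We next show that
$$\varepsilon\le\frac{A-f_{00}}{1+\rho}. \tag{6}$$

*Suppose that $f_{00}>v$.* We use Lemma 4 on $[3,n]$ with $I=\{3,4,5\}$ and $T=\{3,4\}$. Here
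$$\begin{aligned}\ell_k(T)&=v,& \ell_{k-1}(T)&=B-v,& \ell_{k-1}(T')&=D,\\ b_k(T)&=w,& b_{k-1}(T)&=v,& b_{k-1}(T')&=w .\end{aligned}$$
For the pair $(\mathcal F_{00},\mathcal G_{01})$ the lemma gives $\delta\le A-f_{00}<w$. For $(\mathcal F_{10},\mathcal G_{01})$ it gives $f_{10}\le B-\rho\delta$, which is trivial if $f_{10}\le B-v$. Thus $\varepsilon\le(1-\rho)\delta$, and (6) follows.

*Suppose that $f_{00}\le v$.* Let $\mathcal F_{00}^*,\mathcal F_{10}^*,\mathcal G_{01}^*$ be the initial segments on $[3,n]$ corresponding to $\mathcal F_{00},\mathcal F_{10},\mathcal G_{01}$. Every member of $\mathcal F^*_{00}$ contains $\{3,4,5\}$. Let $\mathcal G_{11}^*$ consist of all $K-w$ sets in $\binom{[3,n]}{k-2}$ that meet $\{3,4,5\}$. By Hilton's Lemma, the families
$$\mathcal F_{00}^*\cup\{F\cup\{1\}:F\in\mathcal F_{10}^*\},\qquad \mathcal G_{01}^*\cup\{G\cup\{1\}:G\in\mathcal G_{11}^*\}$$
are cross-intersecting on $[n]\setminus\{2\}$. The first has size $f_{00}+f_{10}=|\mathcal F(\bar2)|$, which lies in $[d,D]$. Admissibility gives
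$$f_{00}+f_{10}+g_{01}+K-w\le h .$$
By (4) and (5), $\varepsilon\le K+f_{10}+g_{01}-h\le w-f_{00}$. Again (6) follows.

By (6), $f_{00}<A$, so $|\mathcal F(\bar2)|\le D$. Applying (4) at the point $2$ and using (5), we get
$$0<\varepsilon\le f_{01}+g_{10}-2(A+B).$$
Since $f_{01}\le Z\le D$, Lemma 6(b) forces $f_{01}\le B$. Hence $f\le K+2B+f_{00}=H-2A+f_{00}$. Now (3) and (6) give
$$f\varepsilon<4A(A-f_{00})\le(2A-f_{00})^2\le(H-f)^2 .$$
This contradicts (2) and proves the claim.

A point with $X\ge3B+C$ would have $Z=f-X\le D$ and $\theta\le0$. So the claim shows that $X<3B+C$ at every point. Together with Step 1, this gives
$$\gamma(\mathcal F)>B\quad\text{for every bad pair.} \tag{7}$$

### Step 3. In a bad pair, a point with $Z\le\min(D,\,B+X)$ has $X\le\frac52B+C$.

Suppose not. Then $X>3B+C-v$. By Step 2, $X=3B+C-\theta v$ with $0<\theta<1$, and $\varepsilon\le\theta(w-v)$. We first check that
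$$f+\varepsilon\le H-A .$$
If $w\le2v$, then $f+\varepsilon\le X+D+\theta v=H-A$. If $w>2v$, then $r<\frac12$, so $A>2B\ge B+C$. Using $4v\ge2B$, we get
$$f+\varepsilon\le B+2X+\theta(w-v)=7B+2C+\theta(A-4v)\le A+5B+2C\le H-A .$$

Next,
$$(4B+C)\varepsilon\le(4\rho+\rho^2)\frac{1-\rho}{1+\rho}A^2\le4\rho(1-\rho)A^2\le A^2 .$$
Since $f\le 2A+4B+C$, it follows that
$$f\varepsilon\le2A\varepsilon+A^2<(A+\varepsilon)^2\le(H-f)^2 .$$
This contradicts (2).

### Step 4. Compressing a bad pair

Suppose that a bad pair exists, and run the compression process on it. By (7), the first family starts with diversity greater than $B$. It ends with diversity $0$, because $f\le N$.

Consider the first step $S_{U,V}$ after which its diversity is at most $B$. From now on, $(\mathcal F,\mathcal G)$ denotes the pair just before this step. This pair is bad with $(d,h)=(B+1,H)$, so Steps 1–3 apply to it. We will choose a point and a number $\mu$ such that
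$$Z\le B+\mu,\qquad \mu\le X,\qquad Z\le D. \tag{8}$$

*Suppose that $|U|\ge2$.* Let $\mu$ be the number of members of $\mathcal F$ that move. Then $\mu\le A$ and $\gamma(\mathcal F)\le B+\mu$. For each moved $F$ and each $z\in V$, minimality of $|U|$ gives $(F\setminus\{z\})\cup\{\min U\}\in\mathcal F$. These sets are distinct, and all contain $\min U$. So a point of maximum degree in $\mathcal F$ satisfies (8), and even $\mu\le X/2$.

*Suppose that $|U|=1$.* Name the two points of $U\cup V$ as $1,2$, in such a way that $f_{10}\ge f_{01}$. Only the point of $U$ gains degree in the step, so
$$f_{00}+|\mathcal F_{10}\cap\mathcal F_{01}|\le B .$$
Choose the point $1$, and put $\mu=|\mathcal F_{01}\setminus\mathcal F_{10}|$ and $\mathcal R=\mathcal F_{10}\cup\mathcal F_{01}$. Then
$$Z\le B+\mu,\qquad \mu\le f_{10}\le X,\qquad |\mathcal R|=f_{10}+\mu\ge2\mu .$$
If $Z>D$, then $\mu>2A$. Lemma 6(a), (b) and (d) then give $W\le A+3B+C$, $g_{01}\le A+B$ and $g_{00}<A$. This means that $|\mathcal G|<H$, which is false. So (8) holds here too.

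In both cases, (8) and Step 3 give
$$X\le\tfrac52B+C,\qquad f\le X+B+\mu. \tag{9}$$

**Case 1: $\mu\le\max(B,X/2)$.** Step 1 and (9) force $X>2B+C$. By Lemma 5, $X+Y\le N$, so $\varepsilon\le E-B$ by (4). Also (9) gives $f\le\frac{19}4B+\frac32C\le\frac{11}2B+C$. Therefore
$$f\varepsilon\le(1-r^2)\left(\tfrac{11}2+r\right)A^2<\left(3-\tfrac32r\right)^2A^2\le(H-f)^2 .$$
The strict inequality holds because $\frac72-10r+\frac{31}4r^2$ has negative discriminant. This contradicts (2).

**Case 2: $\mu>\max(B,X/2)$.** Then $|U|=1$ and $f_{10}>B$. We claim that
$$f_{10}+g_{01}\le2(A+B)=H-K .$$
This is Lemma 6(b), unless $f_{10}>D$ and $g_{01}\le B$. In that exceptional case Lemma 6(d) gives $Y=g_{00}+g_{01}<A+B$, contrary to (4).

Since $|\mathcal R|>2B\ge B+v$, Lemma 5 applies to $(\mathcal R,\mathcal G_{00})$ on $n-2$ points. It gives
$$g_{00}\le\tbinom{n-2}{k-1}-2\mu=E+D-2\mu .$$
Also $f_{11}\le X-\mu$. By (4) and (9),
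$$\varepsilon\le f_{11}+g_{00}-K\le E+A+\tfrac32B-3\mu .$$

Write $\mu=(t+\frac12)B$. From $B<\mu\le X$ and (9) we get $\frac12<t\le2+r$, and
$$0<\varepsilon\le(1+r-3tr^2)\frac Ar,\qquad f\le(4+t)B+C\le(4+t+r)\,rA .$$
Moreover $H-f\ge(3-tr)A>0$. To contradict (2), it suffices to show that
$$\begin{aligned}\Phi&:=(3-tr)^2-(1+r-3tr^2)(4+t+r)\\&\phantom{:}=(5-t)-(5+7t)r+(4t^2+12t-1)r^2+3tr^3\end{aligned}$$
is positive.

For $\frac12\le t\le\frac52$, drop the cubic term. The negative of the discriminant of the remaining quadratic in $r$ is
$$-16t^3-17t^2+174t-45 .$$
This is concave for $t>0$. It equals $\frac{143}4$ at $t=\frac12$ and $\frac{135}4$ at $t=\frac52$. So the quadratic has no real root, and $\Phi>0$.

For $\frac52<t<3$ we have $r\ge t-2>\frac12$ and $\frac12(4t^2+12t-1)>5+7t$. So again $\Phi>0$.

Hence no bad pair exists, and Theorem 9 is proved. ∎

## 6. Proofs of Theorems 1 and 2

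*Proof of Theorem 1.* By Theorem 9, it suffices to show that $(d,M(d))$ is admissible. The intersecting family $\{F:|F\cap[3]|\ge2\}$ has size $H$ and diversity $\binom{n-3}{k-2}\ge d$. So $M(d)\ge H$.

Let $\mathcal P\subset\binom{[2,n]}k$ and $\mathcal Q\subset\binom{[2,n]}{k-1}$ be cross-intersecting with $d\le|\mathcal P|\le D$. If $|\mathcal P|>B$, then $|\mathcal P|+|\mathcal Q|\le H$, because $(B+1,H)$ is admissible.

If $|\mathcal P|\le B$, pass to initial segments. Every member of $\mathcal P$ then contains $\{2,3,4\}$, so we may add to $\mathcal Q$ all $(k-1)$-subsets of $[2,n]$ that meet $\{2,3,4\}$. The family
$$\mathcal P\cup\{Q\cup\{1\}:Q\in\mathcal Q\}$$
is intersecting. The point $1$ is avoided by $|\mathcal P|\ge d$ members. For any other point $x$, fix $j\in\{2,3\}\setminus\{x\}$. All $\binom{n-3}{k-2}\ge d$ sets that contain $\{1,j\}$ and avoid $x$ are members. So the diversity is at least $d$, and $|\mathcal P|+|\mathcal Q|\le M(d)$. ∎

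For the equality statement we use the equality case of Lovász's form of the Kruskal–Katona theorem (see [13]). Let $m\ge a>b\ge1$ be integers. If a family of $\binom ma$ sets of size $a$ has a $b$-shadow of size at most $\binom mb$, then it consists of all $a$-subsets of an $m$-set.

*Proof of Theorem 2.* For $3\le j<k$, the assumption $n>2k$ gives
$$h_{j+1}-h_j=\tbinom{n-j-2}{k-2}-\tbinom{n-j-2}{k-j}>0 .$$
Let $\mathcal P,\mathcal Q$ be cross-intersecting initial segments of uniformities $k,k-1$ on $[2,n]$, with $d_u\le|\mathcal P|\le D$. There are three cases.

- If $|\mathcal P|=d_u$, then $\mathcal P$ consists of all sets containing $[2,u+1]$. So $|\mathcal Q|\le\Delta_u$, and $|\mathcal P|+|\mathcal Q|\le h_u$.
- If $|\mathcal P|=d_{j+1}+\xi(d_j-d_{j+1})$ with $3\le j<u$ and $0<\xi\le1$, apply Lemma 4 with $I=[2,j+2]$ and $T=[2,j+1]$. It gives $|\mathcal Q|\le\xi\Delta_j+(1-\xi)\Delta_{j+1}$. Hence $|\mathcal P|+|\mathcal Q|\le\xi h_j+(1-\xi)h_{j+1}<h_u$.
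- If $|\mathcal P|>d_3=B$, then $|\mathcal P|+|\mathcal Q|\le H=h_3$.

So $(d_u,h_u)$ is admissible, and Theorem 9 gives the bound. For $u\ge4$ we have also shown that $|\mathcal P|+|\mathcal Q|=h_u$ forces $|\mathcal P|=d_u$.

Now let $u\ge4$ and $|\mathcal F||\mathcal G|=h_u^2$. By Theorem 9, $|\mathcal F|=|\mathcal G|=h_u>H$. Theorem 8 gives a point $x$ with $Z,Y\le D$. Then $Z+W\le h_u$, hence $Y\ge Z\ge d_u$, and hence $X+Y\le h_u$. Both sums must equal $h_u$. Therefore $Z=Y=d_u$ and $X=W=\Delta_u$.

Take complements of the members of $\mathcal F(\bar x)$ in $[n]\setminus\{x\}$. This gives $\binom{n-u-1}{n-k-1}$ sets of size $n-k-1>k-1$. Their $(k-1)$-shadow is disjoint from $\mathcal G(x)$, so it has at most $\binom{n-u-1}{k-1}$ members. By the equality case quoted above, $\mathcal F(\bar x)$ consists of all $k$-subsets of $[n]\setminus\{x\}$ containing some $u$-set $S$. Since $W=\Delta_u$, the family $\mathcal G(x)$ consists of all $(k-1)$-subsets of $[n]\setminus\{x\}$ meeting $S$.

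The same argument for $\mathcal G(\bar x)$ and $\mathcal F(x)$ gives the set $S'$. The families $\mathcal F(\bar x)$ and $\mathcal G(\bar x)$ are cross-intersecting on $n-1\ge2k$ points, so $S\cap S'\ne\emptyset$.

Conversely, every pair of the stated form is cross-intersecting, and both families have size $h_u$ and diversity $d_u$. ∎

## References

1. D. E. Daykin, A simple proof of the Kruskal–Katona theorem, *J. Combin. Theory Ser. A* 17 (1974).
2. P. Frankl, Erdős–Ko–Rado theorem with conditions on the maximal degree, *J. Combin. Theory Ser. A* 46 (1987).
3. P. Frankl, The maximum of the product of non-trivial cross-intersecting 3-graphs (as cited in [11]).
4. P. Frankl, A. Kupavskii, Diversity, *J. Combin. Theory Ser. A* 182 (2021); arXiv:1811.01111.
5. P. Frankl, J. Wang, A product version of the Hilton–Milner theorem, *J. Combin. Theory Ser. A* 200 (2023); arXiv:2206.07218.
6. P. Frankl, J. Wang, A product version of the Hilton–Milner theorem II, arXiv:2605.09246.
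7. P. Frankl, J. Wang, Improved bounds on the maximum diversity of intersecting families, *European J. Combin.* 118 (2024); arXiv:2304.11089.
8. J. Han, Y. Kohayakawa, The maximum size of a non-trivial intersecting uniform family that is not a subfamily of the Hilton–Milner family, *Proc. Amer. Math. Soc.* 145 (2017).
9. A. J. W. Hilton, The Erdős–Ko–Rado theorem with valency conditions, unpublished manuscript, 1976.
10. A. J. W. Hilton, E. C. Milner, Some intersection theorems for systems of finite sets, *Quart. J. Math. Oxford* 18 (1967).
11. Y. Huang, A sharp product bound for non-trivial cross-intersecting families, arXiv:2606.23322.
12. Y. Huang, A. Kupavskii, Structure and properties of large cross-intersecting families, arXiv:2606.20085.
13. P. Keevash, Shadows and intersections: stability and new proofs, *Adv. Math.* 218 (2008).
14. A. Kupavskii, D. Zakharov, Regular bipartite graphs and intersecting families, *J. Combin. Theory Ser. A* 155 (2018).
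15. L. Pyber, A new generalization of the Erdős–Ko–Rado theorem, *J. Combin. Theory Ser. A* 43 (1986).
16. B. Wu, H. Zhang, On the product of nontrivial cross-intersecting families, arXiv:2610.34944.
17. B. Wu, H. Zhang, The maximum product of nontrivial cross $t$-intersecting families, arXiv:2611.15327.
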